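\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cbar{\overline{\CC}}
\def\G{\Gamma}
\def\MM{\mathcal M}
\def\TT{\mathcal T}
\def\GL{\mathrm{GL}_2^+(\RR)}
\def\smm{{\setminus}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}
\title{Teichm\"uller discs with constant \\ underlying Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quadratic differentials whose underlying closed Riemann surface does not change along the Teichm\"uller disc, or equivalently, whose Lyapunov spectrum is fully degenerate. We prove that in genus $g\ge1$ such a differential has at least $2g+1$ poles. This bound is sharp for every $g$. For $g\ge5$, we also classify these differentials in the stratum of the known extremal examples.
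\end{abstract}

\section{Introduction}
In 1981, Kra showed that the fibres of the forgetful map $\TT_{g,1}\to\TT_g$ between Teichm\"uller spaces are not Teichm\"uller discs \cite{K}, see also \cite{N}. With more marked points, a fibre of $\TT_{g,n}\to\TT_g$ may contain a Teichm\"uller disc. Forni, Matheus and Zorich found such discs among cyclic covers of the pillowcase, while looking for orbits on which all Lyapunov exponents of the Hodge bundle vanish \cite{FMZ}. They asked for further examples, and described the classification for meromorphic quadratic differentials as wide open. The corresponding problem for Abelian differentials has since been solved \cite{M,A,AN}.

Grivaux and Hubert proved that the exponents vanish exactly when the disc lies in a fibre, and constructed many such discs from Belyi maps \cite{GH}. They also studied how many poles are needed. From the Eskin--Kontsevich--Zorich formula \cite{EKZ} they obtained the lower bound $\max(2g-2,2)$, and they showed that it is asymptotically sharp by examples with $2g+1$ poles. Their argument in fact gives $2g-1$. To our knowledge, the exact minimum has remained open.

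In this paper, we show that the minimum is $2g+1$ in every genus. We also prove that for $g\ge 5$, all the discs of this kind in the stratum of the known extremal examples come from Belyi maps.

The proof passes to horizontally periodic surfaces by a theorem of Smillie and Weiss \cite{SW}, as is done in \cite{W,GM}. Periodic directions are also the main tool in \cite{M,A}. Stretching the cylinders is a variation of Schiffer type \cite{G}, and it is trivial only if a certain vector field exists. The poles of this field give the bound $2g-1$ again. The new step is to apply the residue theorem to its reciprocal. To finish, we force two singular points onto one component of the critical graph and count the points on each side. Cui and Wang use a count of this kind, after joining two marked points by an arc, for rational maps with constant Thurston pullback mapping \cite{CW}. In that setting the Belyi construction is due to McMullen \cite{BEKP}.

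The definitions and the statements are in \S2, and \S3 collects the tools. The extremal examples are recalled in \S4. We treat periodic surfaces in \S5 and deduce the theorems in \S6.

\section{Main result}
By a {\bf flat surface} $(X,q)$ we mean a closed Riemann surface $X$ of genus $g\ge1$ with a meromorphic quadratic differential $q\neq0$ whose poles are simple. Throughout, $n$ is the number of poles, so the zeros have total order $4g-4+n$. Zeros and poles are called {\bf singular points}. A singular point of order $d\ge-1$ has cone angle $(d+2)\pi$ in the metric $|q|$. The group $\GL$ acts on flat surfaces through their flat charts, and the orbit of $(X,q)$ projects to a Teichm\"uller disc in $\TT_{g,n}$.

\begin{definition}
A flat surface $(X,q)$ is {\bf stationary} if the closed Riemann surface underlying every point of its $\GL$-orbit is isomorphic to $X$.
\end{definition}

The fibres of the projection from $\TT_g$ to the moduli space are discrete. Thus $(X,q)$ is stationary if and only if its Teichm\"uller disc lies in a fibre of $\TT_{g,n}\to\TT_g$. By Teichm\"uller's theorem, this requires $n\ge1$.

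Denote by $\lambda_1^+\ge\cdots\ge\lambda_g^+\ge0$ the Lyapunov exponents of the Teichm\"uller flow on the bundle with fibre $H^1(X,\RR)$, for the affine measure on the orbit closure of $(X,q)$. The following is \cite[Proposition 3]{GH}.

\begin{theoremA}
A flat surface is stationary if and only if $\lambda_1^+=\cdots=\lambda_g^+=0$.
\end{theoremA}

A {\bf pillowcase} is a sphere with a quadratic differential having four simple poles, called its {\bf corners}, and no other singular points. We call $(X,q)$ {\bf extremal} if it is the pullback of a pillowcase by a map of degree $2g+1$ which is totally ramified over three corners and unramified elsewhere. Extremal surfaces exist in every genus and are stationary, refer to \S4. They have $2g+1$ poles and three zeros of order $2g-1$.

\begin{theorem}\label{main}
A stationary flat surface of genus $g\ge1$ has at least $2g+1$ poles. This bound is attained for every $g$.
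\end{theorem}

\begin{theorem}\label{rigid}
Let $g\ge5$. A flat surface with $2g+1$ poles and three zeros of order $2g-1$ is stationary if and only if it is extremal.
\end{theorem}

With fewer than three zeros, the bound is about twice as large.

\begin{theorem}\label{few}
A stationary flat surface of genus $g\ge2$ with at most two zeros has at least $4g-2$ poles.
\end{theorem}

\begin{corollary}\label{cor}
Let $g\ge1$.
\begin{itemize}
\item[(1)] Some fibre of $\TT_{g,n}\to\TT_g$ contains a Teichm\"uller disc if and only if $n\ge2g+1$.
\item[(2)] Every orbit closure of flat surfaces with at most $2g$ poles has $\lambda_1^+>0$.
\item[(3)] Let $f$ be a branched covering from a closed surface of genus $g$ to $S^2$, and let $B$ be a finite set containing its critical values. If the pullback map from the Teichm\"uller space of $(S^2,B)$ to $\TT_g$ is constant, then any four points of $B$ have in total at least $2g+1$ non-critical preimages.
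\end{itemize}
\end{corollary}

\section{Basic properties}
\subsection{Orbit closure}
Let $(X,q)$ be stationary. We label its singular points and denote by $\MM$ the closure of its $\GL$-orbit in its stratum. By continuity, every surface in $\MM$ is stationary.

A flat surface is {\bf periodic} if every horizontal leaf is closed or ends at singular points in both directions. Its {\bf critical graph} is the union of the horizontal saddle connections. The complement of this graph consists of finitely many open cylinders.

We use two known results, applied as usual through the orientation double cover. The first is from \cite{SW}. The second combines \cite{EMM} with \cite[Theorem 2]{EKZ}, whose regularity hypothesis always holds by \cite{AMY}.

\begin{theoremB}
The closure, in its stratum, of any orbit of the horocycle flow contains a periodic surface.
\end{theoremB}

\begin{theoremC}
The orbit closure $\MM$ is locally defined by real homogeneous linear equations in period coordinates. If $d$ runs over the orders of all singular points, then
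$$
\lambda_1^++\cdots+\lambda_g^+=\frac1{24}\sum\frac{d(d+4)}{d+2}+\frac{\pi^2}{3}\,c_{\rm area}(\MM).
$$
\end{theoremC}

Here the Siegel--Veech constant $c_{\rm area}(\MM)$ is a positive multiple of the mean total area of the cylinders with circumference below a fixed bound. Hence it is positive. Set
$$
\theta(d)=\frac{d}{d+2}.
$$
On $[0,\infty)$ this function is increasing, concave and subadditive. The next lemma is the estimate of \cite{GH}.

\begin{lemma}\label{ekz}
If $(X,q)$ is stationary, then $\sum\theta(d)<n-2g+2$, where $d$ runs over the orders of the zeros.
\end{lemma}

\begin{proof}
We have $d(d+4)/(d+2)=d+2\theta(d)$ and $\theta(-1)=-1$. By Theorems A and C,
$$
0=(4g-4)-2n+2\sum_{\rm zeros}\theta(d)+8\pi^2c_{\rm area}(\MM).
$$
The last term is positive.
\end{proof}

\begin{lemma}\label{join}
Suppose that two singular points $p,p'$ are joined by a saddle connection on some surface of $\MM$. Then $\MM$ contains a periodic surface on which $p$ and $p'$ lie in the same component of the critical graph.
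\end{lemma}

\begin{proof}
Rotate the surface so that the saddle connection is horizontal. The horocycle flow preserves it together with its length. On a periodic limit given by Theorem B, it becomes a chain of horizontal saddle connections from $p$ to $p'$.
\end{proof}

\subsection{Topological structure}
Now let $(X,q)$ be stationary and periodic. For $s\ge1$, let $X_s$ be obtained by stretching the vertical direction by the factor $s$. A cylinder of modulus $m$ becomes a cylinder of modulus $sm$ in $X_s\cong X$. An annulus in $X$ with essential core has bounded modulus. Therefore the core of each cylinder bounds a disc, which is unique since $g\ge1$. By the Gauss--Bonnet formula, the singular points in this disc have total order $-2$.

Exactly one component $\G_0$ of the critical graph lies in none of these discs. We call it the {\bf centre}. The components $\Delta_1,\dots,\Delta_F$ of $X\smm\G_0$ are open discs. Denote by $n_i$ the number of poles in $\Delta_i$. Then
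\begin{equation}\label{order}
\text{the zeros in $\Delta_i$ have total order $n_i-2$.}
\end{equation}
The singular points on $\G_0$ have total order $4g-4+2F>0$. So $\G_0$ contains a zero.

Each $\Delta_i$ contains exactly one cylinder $C_i$ adjacent to $\G_0$. Denote by $m_i$ its modulus, and by $\G_i$ the component of the critical graph on its other side. The other cylinders in $\Delta_i$ are called {\bf inner}.

\subsection{Tails}
Replace each cylinder adjacent to $\G_i$ by a half-infinite one, and fill in the punctures. This gives a sphere with a meromorphic quadratic differential, which we call the {\bf tail} of $\Delta_i$. We drop the index $i$ from its data when no confusion arises.

Identify the half-infinite cylinder replacing $C_i$ with $\{|\xi|>1\}$. There is a unique global coordinate $y$ on the tail such that
$$
y=\psi(\xi)=\xi+O(1/\xi)\quad\text{as }\xi\to\infty.
$$
The differential of the tail is a negative constant times
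$$
\frac{Q(y)}{P(y)}\,dy^2,\qquad\text{which equals }\frac{d\xi^2}{\xi^2}\text{ on }\{|\xi|>1\}.
$$
Here $P$ and $Q$ are coprime monic polynomials with $\deg P=\deg Q+2$. The roots of $Q$ are the zeros on $\G_i$, and the simple roots of $P$ are the poles on $\G_i$. The other roots of $P$ are double and correspond to the inner cylinders adjacent to $\G_i$. Set
$$
N=\deg P,\qquad R=y^2Q-P,\qquad k=N-\deg R.
$$
Note that $R\neq0$, since $\G_i$ contains a singular point. Denote by $c$ the leading coefficient of $R$. Near infinity define
$$
v(y)=\sqrt{P/Q}-y=\xi\psi'(\xi)-\psi(\xi)=\sum_{j\ge k}b_jy^{1-j},\qquad b_k=-c/2.
$$
The coefficient $r$ of $y^{-1}$ in the expansion of $1/v$ at infinity is called the {\bf residue} of the tail.

\begin{lemma}\label{tail}
Every tail has the following properties.
\begin{itemize}
\item[(1)] $2\le k\le N\le n_i$.
\item[(2)] If $a$ is a double root of $P$, then $Q(a)/P''(a)>0$.
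\item[(3)] If $R$ is a constant, then $r=1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $k\ge2$ since $\xi\psi'-\psi=O(1/\xi)$. The discs bounded by the inner cylinders adjacent to $\G_i$ are disjoint, and each contains at least two poles. Thus $N\le n_i$.

(2) The coefficient $2Q(a)/P''(a)$ of $(y-a)^{-2}$ in $Q/P$ is the square of the ratio between the circumferences of the inner cylinder and of $C_i$.

(3) Set $\tau=R/(y^2Q)=O(y^{-k})$. Then $v=y(\sqrt{1-\tau}-1)$ and
$$
\frac1v=-\frac{1+\sqrt{1-\tau}}{y\tau}=-\frac{2yQ}{R}+\frac1{2y}+O(y^{-k-1}).
$$
If $R$ is a constant, the first term is a polynomial.
\end{proof}

\section{Examples}
The construction in this section is from \cite{FMZ,GH}. We recall it for completeness.

\begin{lemma}\label{belyi}
Let $\beta:X\to\cbar$ be a holomorphic map whose critical values lie among three corners of a pillowcase $(\cbar,q_0)$. Then $(X,\beta^*q_0)$ is stationary.
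\end{lemma}

\begin{proof}
Acting by $\GL$ gives a holomorphic map to another pillowcase, of the same topological type over the three corners. A sphere with three marked points has no moduli. So the source is isomorphic to $X$.
\end{proof}

For $g\ge1$, let $X$ be the closed Riemann surface of $w^{2g+1}=z(z-1)$. The function $z$ has degree $2g+1$, is totally ramified over $0,1,\infty$, and is unramified elsewhere. Thus $X$ has genus $g$. For $t\neq0,1$, the differential
$$
q=\frac{dz^2}{z(z-1)(z-t)}
$$
on $X$ is extremal. It has a zero of order $2g-1$ over each of $0,1,\infty$, and $2g+1$ poles over $t$.

\section{Periodic stationary surfaces}
In this section $(X,q)$ is stationary and periodic. All estimates refer to $s\to\infty$.

\subsection{A vector field}
Set $\rho_i=e^{-2\pi sm_i}$. Identify the cylinder $C_i\subset X_s$ with $\{\rho_i<|\zeta_i|<1\}$, where $|\zeta_i|=1$ is the side of $\G_0$. Let $Y$ be the closed surface of genus $g$ obtained by attaching the whole discs $\{|\zeta_i|<1\}$ to $\G_0$, and let $x_i\in Y$ be the point $\zeta_i=0$. Then $Y$ is independent of $s$, and
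$$
U_s=\G_0\cup C_1\cup\cdots\cup C_F\subset X_s
$$
is conformally identified with $Y\smm\bigcup_i\{|\zeta_i|\le\rho_i\}$.

Put $\xi=\zeta_i/\rho_i$. If we extend $C_i$ to $\{|\xi|>1\}$, then $\Delta_i\subset X_s$ extends to a plane. This plane has a unique coordinate $y$ with
$$
y=\psi_{i,s}(\xi)=\xi+O(1/\xi).
$$
The map $\psi_{i,s}$ is univalent on $\{|\xi|>1\}$. By the classical estimates for such maps, these maps form a normal family and $\Delta_i\smm C_i\subset\{|y|\le2\}$. Any limit of the coordinates $y$ is univalent on the punctured tail and has the same normalization. Thus $\psi_{i,s}\to\psi_i$ locally uniformly.

We also use the coordinate $z=\rho_iy$. It converges to $\zeta_i$ locally uniformly on $\{0<|\zeta_i|<1\}$. In particular, $\Delta_i$ contains $\{|z|\le1/2\}$ for large $s$.

\begin{lemma}\label{field}
For large $s$ there is a holomorphic vector field $V_s$ on $U_s$ such that, on $\Delta_i\cap\{|y|>2\}$,
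$$
V_s=\big(m_iv_{i,s}(y)+H_{i,s}(y)\big)\,\partial_y.
$$
Here $H_{i,s}$ is holomorphic on $\Delta_i$, the function $v_{i,s}$ is holomorphic on $\{|y|>2\}$ and vanishes at infinity, and $v_{i,s}\to v_i$ uniformly on $\{|y|\ge3\}$.
\end{lemma}

\begin{proof}
Cover $X_s$ by the open sets consisting of a component of the critical graph and its adjacent cylinders. The overlaps are the cylinders. For each cylinder $e$, let $sm_e$ be its modulus, and let $\zeta_e$ be a round annulus coordinate whose absolute value increases toward $\G_0$.

Up to a nonzero constant, the Kodaira--Spencer class of the family $X_s$ is represented by the cocycle $\{m_e\zeta_e\partial_{\zeta_e}\}$. This class vanishes since $(X,q)$ is stationary. So each open set carries a holomorphic vector field, such that on every cylinder $e$ the outer field minus the inner field equals $m_e\zeta_e\partial_{\zeta_e}$. Let $V_s$ be the field on $U_s$. Define $m_iv_{i,s}$ to be the negative part of its Laurent series in $y$, and $H_{i,s}$ to be the remainder.

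Write $\zeta_e\partial_{\zeta_e}=f_e\,\partial_y$, and let $\gamma_e$ be the core of $e$. By Cauchy's theorem, for every integer $p\ge0$,
$$
m_i\oint_{|y|=3}v_{i,s}\,y^p\,dy=\sum_{e\subset\Delta_i}m_e\oint_{\gamma_e}f_e\,y^p\,dy.
$$
For $e=C_i$ we have $f_e=\xi\psi_{i,s}'(\xi)$, and $f_e-y\to v_i$ uniformly on $\{|y|\ge3\}$. On an inner cylinder we have $|y|\le2$, while the modulus tends to infinity. Cauchy's estimate in the variable $\log\zeta_e$ gives $\max_{\gamma_e}|f_e|\to0$. Since $dy=f_e\,d\zeta_e/\zeta_e$, the corresponding integral is at most $2\pi\,2^p\max_{\gamma_e}|f_e|^2$ in absolute value. Summing the Laurent series gives the convergence.
\end{proof}

If $g=1$, we subtract a holomorphic vector field of $X_s$ so that $V_s$ vanishes at a fixed point of $\G_0$. This does not change $v_{i,s}$. In the coordinate $z$, write
$$
V_s=(V^-_{i,s}+h_{i,s})\,\partial_z,\qquad V^-_{i,s}(z)=m_i\rho_iv_{i,s}(z/\rho_i),\quad h_{i,s}(z)=\rho_iH_{i,s}(z/\rho_i),
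$$
and set
$$
\varepsilon_s=\max_i\max_{|z|=1/2}|V^-_{i,s}|.
$$

\begin{lemma}\label{limit}
Along a sequence $s\to\infty$, the following statements hold.
\begin{itemize}
\item[(1)] $h_{i,s}=O(\varepsilon_s)$ on $\{|z|\le1/2\}$.
\item[(2)] $V_s/\varepsilon_s$ converges locally uniformly on $Y\smm\{x_1,\dots,x_F\}$ to a meromorphic vector field $\eta$ on $Y$.
\item[(3)] The order $\kappa_i\ge0$ of the pole of $\eta$ at $x_i$ is at most $k_i-1$, and some $\kappa_i$ is positive.
\item[(4)] If $\kappa_i>0$, then $\varepsilon_s=O(\rho_i^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{field},
$$
V^-_{i,s}=m_i\sum_{j\ge2}b_{ij}(s)\rho_i^{\,j}z^{1-j},
$$
where $b_{ij}(s)=O(3^j)$ uniformly in $j$, and the coefficient with $j=k_i$ has a nonzero limit. Thus $\rho_i^{k_i}=O(\varepsilon_s)$, and the terms with $j>k_i$ add up to $o(\varepsilon_s)$ locally uniformly on $\{z\neq0\}$. Along a sequence, $V^-_{i,s}/\varepsilon_s$ therefore converges to a polynomial in $1/z$ of degree at most $k_i-1$, without constant term. At least one of these polynomials is nonzero. If the $i$-th is nonzero, then $\varepsilon_s=O(\rho_i^2)$, because $V^-_{i,s}=O(\rho_i^2)$ on $\{|z|=1/2\}$.

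Let $M_s$ be the maximum of $|V_s|$ on $Y\smm\bigcup_i\{|\zeta_i|<1/8\}$, for a fixed metric on $Y$. The maximum principle gives $h_{i,s}=O(M_s+\varepsilon_s)$. If $M_s/\varepsilon_s$ were unbounded, a subsequence of $V_s/M_s$ would converge to a nonzero holomorphic vector field on $Y$. This is impossible for $g\ge2$, and is excluded by our normalization for $g=1$. Hence $M_s=O(\varepsilon_s)$. Passing to a further subsequence gives all four statements.
\end{proof}

\subsection{Counting poles}
Set $T=\sum_i(k_i-1)$.

\begin{lemma}\label{count}
If $g=1$, then $T\ge2$. If $g\ge2$, then the following hold.
\begin{itemize}
\item[(1)] $T\ge2g-2$.
\item[(2)] If $T=2g-2$, then $Y$ has a holomorphic $1$-form with divisor $\sum(k_i-1)x_i$, and $\sum r_i/m_i=0$.
\item[(3)] If $F=1$, then $T\neq2g-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $\eta$ has $2g-2$ more poles than zeros, and it has a pole. On a torus it has at least two poles. Since $T\ge\sum\kappa_i$, we obtain the first assertion and (1). If $T=2g-2$, then $\kappa_i=k_i-1$ for all $i$ and $\eta$ has no zeros. So $1/\eta$ is the required $1$-form.

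In both (2) and (3), every $\kappa_i$ is positive. By Lemma \ref{limit}, $H_{i,s}=O(\varepsilon_s/\rho_i)=O(\rho_i)$ on $\{|z|\le1/2\}$. Thus, in the coordinate $y$ of $\Delta_i$,
\begin{equation}\label{scale}
V_s\to m_iv_i(y)\,\partial_y\quad\text{locally uniformly on }\{3\le|y|<\infty\}.
\end{equation}
Choose $D>3$ such that no $v_i$ vanishes on $\{D\le|y|<\infty\}$. Let $\Omega_s$ be $X_s$ with the discs $\{|y|\le D\}\subset\Delta_i$ removed. For large $s$, the coefficient of $V_s$ has winding number $1-k_i$ on the $i$-th boundary circle. By the Poincar\'e--Hopf theorem, $V_s$ has exactly $T-(2g-2)$ zeros in $\Omega_s$. Apply the residue theorem to the meromorphic $1$-form $1/V_s$ on $\Omega_s$. By \eqref{scale},
\begin{equation}\label{residue}
\sum_{a\in\Omega_s}\operatorname{Res}_a\frac1{V_s}\longrightarrow-\sum_i\frac{r_i}{m_i}.
\end{equation}
If $T=2g-2$, the left side is zero. This proves (2).

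Suppose that $F=1$ and $T=2g-1$. Then $V_s$ has a single simple zero $a_s\in\Omega_s$, and the residue there is $1/V_s'(a_s)$. We claim that $V_s'(a_s)\to0$, which contradicts \eqref{residue}. If $a_s\notin\{|z|\le1/4\}$, the claim holds because $V_s=O(\varepsilon_s)$ on compact subsets of $Y\smm\{x_1\}$. If $a_s\in\{|z|\le1/4\}$, then $y(a_s)\to\infty$ by \eqref{scale}, and at $a_s$ we have
$$
V_s'=m_1v_{1,s}'(y)+h_{1,s}'(z)=O(|y|^{-2})+O(\varepsilon_s)\to0.
$$
This proves (3).
\end{proof}

\begin{corollary}\label{bound}
If $g=1$, then $n\ge3$. If $g\ge2$, then
$$
\sum_i n_i\ge2g-1+F.
$$
If $g\ge2$ and $n\le2g$, then $F=1$, $N_1=n_1=n=2g$ and $k_1=2g-1$.
\end{corollary}

\begin{proof}
By Lemma \ref{tail},
$$
n\ge\sum n_i\ge\sum N_i=T+F+\sum\deg R_i.
$$
This settles $g=1$. Let $g\ge2$. If $T=2g-2$, then the residues $r_i$ cannot all be $1/2$, by Lemma \ref{count}(2). So some $R_i$ is non-constant, by Lemma \ref{tail}(3). In every case $T+\sum\deg R_i\ge2g-1$, which gives the inequality. If $n\le2g$, it forces $F=1$ and $N_1=n_1=n=2g$. Then $T=2g-2$ by Lemma \ref{count}(3).
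\end{proof}

\subsection{The case of one disc}
In this subsection $g\ge2$ and $F=1$. An integer $j\ge1$ is a {\bf gap} if some holomorphic $1$-form on $Y$ has order exactly $j-1$ at $x_1$. The non-gaps form the Weierstrass semigroup of $x_1$, so they are closed under addition. Set
$$
\pi_j=\sum_{Q(a)=0}a^j-\sum_{R(a)=0}a^j,
$$
where roots are counted with multiplicity.

\begin{lemma}\label{gap}
\begin{itemize}
\item[(1)] If $j<2k$ and some holomorphic quadratic differential on $Y$ has order exactly $j-2$ at $x_1$, then $b_j=0$.
\item[(2)] If $k=2g-1$, then $k$ is a gap, $\pi_j=0$ for every gap $j<k$, and $\pi_k=-kc/4\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\phi$ be such a differential. The contraction $V_s\phi$ is a holomorphic $1$-form on $U_s$. So its integral over a large fixed circle $\{|\xi|={\rm const}\}$ vanishes. On this circle, $\rho_1^{-j}\phi$ converges to a nonzero multiple of $\xi^{j-2}d\xi^2$. By \eqref{scale}, the coefficient of $\xi^{1-j}$ in $v(\psi(\xi))/\psi'(\xi)$ is zero.

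The equation $\xi\psi'-\psi=v(\psi)$ gives $\psi(\xi)=\xi+O(\xi^{1-k})$. Hence
$$
v(\psi(\xi))/\psi'(\xi)=v(\xi)+O(\xi^{1-2k}),
$$
and the coefficient above is $b_j$.

(2) By Lemma \ref{count}(2), we have $r=0$, and some holomorphic $1$-form $\alpha$ has order $k-1$ at $x_1$. So $k$ is a gap. Multiplying $\alpha$ by holomorphic $1$-forms and applying (1), we get $b_{k+j}=0$ for every gap $j<k$.

Put $u=1/y$ and $b(u)=y^{k-1}v/b_k=1+\sum_{j\ge1}(b_{k+j}/b_k)u^j$. With $\tau=R/(y^2Q)$ we have $v=-\frac12y\tau\,(1+\tau/4+O(\tau^2))$. Therefore
$$
\log b(u)=\sum_{j\ge1}\frac{\pi_j}{j}u^j+\frac c4u^k+O(u^{k+1}).
$$
Below degree $k$, the series $b$ involves only exponents in the Weierstrass semigroup. The same then holds for $\log b$, so $\pi_j=0$ for every gap $j<k$. Since $k$ is not a sum of non-gaps, the coefficient of $u^k$ in $1/b=\exp(-\log b)$ is $-(\pi_k/k+c/4)$. This coefficient is also $b_kr=0$.
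\end{proof}

\begin{lemma}\label{two}
If $g=2$ and $n=4$, then some pole lies on $\G_1$ and on the boundary of $C_1$.
\end{lemma}

\begin{proof}
By Corollary \ref{bound}, $N=4$ and $k=3$. Write $Q=y^2-e_1y+e_2$ and $R=c(y-\lambda)$. Since $1$ is a gap, Lemma \ref{gap} gives $e_1=\lambda$, and then $-3\lambda e_2=\pi_3=-3c/4$. In particular $\lambda\neq0$. Rescaling $y$ does not affect Lemma \ref{tail}(2), so we may assume $\lambda=1$. With $B=e_2\neq0$,
$$
Q=y^2-y+B,\qquad P=y^2Q-4B(y-1)=y^3(y-1)+B(y-2)^2.
$$
Suppose that $P$ has a double root $a$. Then $a\neq0,2$, and $a$ is a critical point of
$$
G(y)=\frac{y^3(y-1)}{(y-2)^2},\qquad G'(y)=\frac{y^2(2y^2-9y+6)}{(y-2)^3},
$$
with $B=-G(a)$. So $a=(9\pm\sqrt{33})/4$, and either $0<a<1$ or $a>9/4$. In both cases
$$
Q(a)=-\frac{4a(a-1)^2}{(a-2)^2}<0,\qquad P''(a)=\frac{a^2(4a-9)}{a-2}>0.
$$
This contradicts Lemma \ref{tail}(2). Thus there is no inner cylinder and $\G_1$ is a tree. Its endpoints are poles, and they lie on the boundary of $C_1$.
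\end{proof}

\section{Stationary surfaces}
Let $(X,q)$ be any stationary surface and $\MM$ its orbit closure. By Theorem B, $\MM$ contains periodic surfaces, and \S5 applies to each of them.

\subsection{The number of poles}
\noindent
{\it Proof of Theorem \ref{main}}. The bound is attained by \S4, and it holds for $g=1$ by Corollary \ref{bound}. Assume by contradiction that $g\ge2$ and $n\le2g$. By Corollary \ref{bound} and \eqref{order}, we have $n=2g$, and every periodic surface in $\MM$ has the following property.
\begin{itemize}
\item[$(*)$] $F=1$, all poles lie in $\Delta_1$, and the zeros in $\Delta_1$ have total order $n-2$.
\end{itemize}
The zeros of $q$ have total order $3n-4$, and by Lemma \ref{ekz},
\begin{equation}\label{less}
\sum_{\rm zeros}\theta(d)<2.
\end{equation}
If every zero had order $d\le n-2$, then $\theta(d)\ge d/n$, and the sum would be at least $(3n-4)/n\ge2$. So some zero $p_0$ has order greater than $n-2$. By $(*)$, it lies on the centre of every periodic surface in $\MM$.

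Fix one periodic surface. Since $F=1$, the point $p_0$ lies on the boundary of $C_1$. Let $p\in\G_1$ be any singular point on the other boundary of $C_1$. A segment across $C_1$ is a saddle connection from $p_0$ to $p$. By Lemma \ref{join}, there is a second periodic surface in $\MM$ whose centre contains both $p_0$ and $p$. By $(*)$, the point $p$ is not a pole. If $g=2$, this contradicts Lemma \ref{two}.

Now let $g\ge3$, so that $n\ge6$. Denote by $Z$ and $Z'$ the sets of zeros in $\Delta_1$ on the first and the second surface. Both have total order $n-2$, and $p\in Z\smm Z'$. Thus $Z\smm Z'$ and $Z'\smm Z$ have the same total order $t$, with $1\le t\le n-2$. The set $Z\cap Z'$ has total order $n-2-t$, and the remaining zeros have total order $2n-2-t$. By subadditivity,
$$
\sum_{\rm zeros}\theta(d)\ge2\theta(t)+\theta(n-2-t)+\theta(2n-2-t).
$$
The right side is concave in $t$. At $t=1$ it is at least $\frac23+\frac35+\frac9{11}>2$. At $t=n-2$ it is at least $\frac43+\frac34>2$. This contradicts \eqref{less}. \qed

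\vskip 0.24cm
\noindent
{\it Proof of Theorem \ref{few}}. A shortest path between two zeros does not pass through a pole, where the cone angle is $\pi$. So if there are two zeros, a saddle connection joins them. The centre always contains a zero. By Lemma \ref{join}, some periodic surface in $\MM$ therefore has all its zeros on the centre. There $n_i=2$ for all $i$, by \eqref{order}. Corollary \ref{bound} gives $2F\ge2g-1+F$. Hence $n\ge2F\ge4g-2$. \qed

\vskip 0.24cm
\noindent
{\it Proof of Corollary \ref{cor}}. A Teichm\"uller disc in $\TT_{g,n}$ is generated by a differential with at most $n$ poles. Conversely, regular points of an extremal surface may be marked in addition to its poles. So (1) follows from Theorem \ref{main}. Statement (2) follows from Theorems A and \ref{main}. For (3), take a pillowcase whose corners are the four points. Its pullback by $f$ is stationary, and the poles of the pullback are the non-critical preimages of the corners. \qed

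\subsection{Extremal surfaces}
From now on $g\ge5$ and $n=2g+1$, and the stationary surface $(X,q)$ has three zeros of order $n-2$.

\begin{lemma}\label{star}
Every periodic surface in $\MM$ has exactly one cylinder. Moreover, $\G_1$ consists of $n$ edges of equal length, joining one zero to the $n$ poles.
\end{lemma}

\begin{proof}
By Corollary \ref{bound}, $F\le2$. If $F=2$, then $n_1+n_2=n$, and the zeros outside the centre have total order $n-4$. This is impossible. So $F=1$ and $n_1\ge2g$. By \eqref{order}, $\Delta_1$ contains exactly one zero and all the poles. This zero lies on $\G_1$, since otherwise $\G_1$ is a single edge between two poles and $n_1=2$. Thus
$$
Q=(y-y_0)^{n-2},\qquad N=n.
$$
By Lemma \ref{count}, $k=2g-1$ or $k=2g+1$.

{\it Case 1}. $k=2g-1$.

Then $R$ has two roots $\lambda_1,\lambda_2$, and $\pi_j=(n-2)y_0^j-\lambda_1^j-\lambda_2^j$. By the Vandermonde determinant, a linear combination of at most three geometric sequences with nonzero ratios vanishes identically if it vanishes at three consecutive indices.

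Let $\mu\ge2$ be the least positive non-gap. If $\mu\ge4$, then $\pi_1=\pi_2=\pi_3=0$ by Lemma \ref{gap}, and hence $\pi_k=0$. If $\mu\le3$, then $k>3\mu$, because $k\ge9$ and the gap $k$ is not a multiple of $\mu$. So $k-\mu$, $k-2\mu$ and $k-3\mu$ are gaps. The sequence $l\mapsto\pi_{k-l\mu}$ vanishes at $l=1,2,3$, and again $\pi_k=0$. In both cases Lemma \ref{gap} is contradicted.

{\it Case 2}. $k=2g+1$.

Then $R=c$. The holomorphic quadratic differentials on $Y$ have $3g-3$ distinct orders $j-2$ at $x_1$, with $2\le j\le4g-2$. At most $2g-1$ of these values $j$ are less than $k$. None equals $k$, by Lemma \ref{gap}(1) and $b_k\neq0$. So one of them satisfies $k<j<2k$, and $b_j=0$ for this $j$. On the other hand,
$$
v=-\frac{c}{2y(y-y_0)^{n-2}}+O(y^{1-2k}),
$$
so $b_j$ is a nonzero multiple of $y_0^{j-k}$. Therefore $y_0=0$ and $P=y^n-c$.

Since $P$ has no double root, there is no inner cylinder. The tail is invariant under the rotation of order $n$ about $y=0$, which permutes the poles transitively. So the $n$ edges of $\G_1$ have equal length.
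\end{proof}

\begin{lemma}\label{closed}
$\MM$ is a single orbit. On each of its surfaces, the direction of every saddle connection is periodic.
\end{lemma}

\begin{proof}
We follow an argument of Wright \cite{W}. Take a periodic surface in $\MM$. It has one cylinder by Lemma \ref{star}. Its period coordinates are determined by the horizontal saddle connections and one saddle connection crossing the cylinder. By Theorem C, the tangent space of $\MM$ is the complexification of a real vector space $W$.

Suppose that $\dim W\ge3$. Then some nonzero $\omega\in W$ vanishes on the core and on the crossing saddle connection. It is nonzero on some horizontal saddle connection. Deform the periods by $it\omega$ with $t>0$ small. The core stays horizontal, while part of the old boundary does not. So the new surface has a maximal horizontal cylinder of less than full area. This cylinder persists with the same area on the closure of the horocycle orbit. By Theorem B, $\MM$ contains a periodic surface with at least two cylinders, contrary to Lemma \ref{star}.

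Thus $\dim W=2$, and $\MM$ is a single closed orbit. By Smillie's theorem (see \cite{SW}), its surfaces have lattice Veech group. The last assertion is then part of the Veech dichotomy \cite{V}.
\end{proof}

\noindent
{\it Proof of Theorem \ref{rigid}}. Extremal surfaces are stationary by Lemma \ref{belyi}. For the converse, note that being extremal is preserved by $\GL$. By Lemma \ref{closed}, we may assume that $(X,q)$ is periodic. After rescaling, Lemma \ref{star} presents it as the cylinder
$$
(\RR/2n\ZZ)\times[0,1]
$$
with identifications on the boundary. On the top, a zero $p_1$ appears at the even integers and the poles at the odd integers, and the top is folded at the poles. The other zeros $p_2$ and $p_3$ have cone angle $n\pi$, so each appears $n$ times on the bottom.

Join one occurrence of $p_2$ to a pole by a segment across the cylinder. Its direction is periodic by Lemma \ref{closed}. By Lemma \ref{star}, all rays from $p_2$ in this direction end at poles and have the same length. Each occurrence of $p_2$ on the bottom emits one such ray into the cylinder. Hence the occurrences of $p_2$ form one residue class modulo $2$. The same holds for $p_3$.

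So $p_2$ and $p_3$ alternate on the bottom. Each edge of $\G_0$ appears there twice, once from $p_2$ to $p_3$ and once from $p_3$ to $p_2$. It follows that all these edges have length $1$. After a shear, $p_2$ appears at the even integers and $p_3$ at the odd integers.

In the flat coordinate $x$ of the cylinder, every identification now has the form $x\mapsto-x+a$ with $a\in2\ZZ[i]$. Thus $x$ defines a holomorphic map of degree $n$ from $X$ to the pillowcase $\CC/(2\ZZ[i]\rtimes\{\pm1\})$, and $q$ is the pullback of $dx^2$. The fibres over three corners are the single points $p_1,p_2,p_3$, and the map is unramified elsewhere. So $(X,q)$ is extremal. \qed

\vskip 0.24cm
\noindent
{\bf Remark}.
Let $g\ge9$, and let $(X,q)$ be stationary with $n=2g+1$ poles and no zero of order greater than $n-2$. If there were four or more zeros, concavity would give
$$
\sum\theta(d)\ge2\theta(n-2)+\theta(n-3)+\theta(1)>3,
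$$
contrary to Lemma \ref{ekz}. So there are three zeros of order $n-2$, and $(X,q)$ is extremal by Theorem \ref{rigid}. We do not know whether a stationary surface with $2g+1$ poles can have a zero of order at least $2g$.

\end{document}
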